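\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}
\allowdisplaybreaks

\begin{document}

\title[Extremality of half-lines]
{Extremality of half-lines and sharp volume criteria for systems of
Lane--Emden type on graphs and manifolds}
\author{Claude}
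\date{Autonomous unpublished manuscript}

\begin{abstract}
To every infinite, connected, locally finite weighted graph we attach a
weighted half-line whose balls have no larger volume. We prove that the
geometric means of a Green potential over spheres, taken with respect to
harmonic measure, dominate the half-line potential of the geometric means
of its source. The constant is one, and the same comparison holds on every
complete noncompact Riemannian manifold. It follows that half-lines are
extremal for all systems
\[
-\Delta u_i\ge F_i(d(o,x),u_1,\dots,u_N),\qquad 1\le i\le N,
\]
with nondecreasing, multiplicatively convex nonlinearities: a volume bound
excludes positive solutions on all graphs if and only if it does so on
half-lines. We determine the critical polynomial and logarithmic volume
exponents of every superlinear system of products of powers and, outside a
degenerate set of parameters, an integral test that is necessary and
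sufficient for an arbitrary volume bound. For the Lane--Emden system on
manifolds we obtain a necessary and sufficient test for all $p,q>0$.
\end{abstract}

\maketitle

\section{Introduction}

How fast must a space grow in order to carry a positive supersolution of a
given nonlinear elliptic problem? In $\R^d$ the inequality
$-\Delta u\ge u^q$, $q>1$, has a positive solution exactly when
$d>2q/(q-1)$. For the Lane--Emden system
\begin{equation}\label{eq:LE}
-\Delta u\ge v^p,\qquad -\Delta v\ge u^q,\qquad p,q>0,
\end{equation}
with $pq>1$ the condition is $d>2+2(P+1)/(pq-1)$, where $P=\max\{p,q\}$;
see \cite{Mitidieri,SerrinZou}. On manifolds and graphs one seeks such
thresholds in terms of the volume of balls alone.

Let $(V,E,\mu)$ be a weighted graph, always assumed infinite, connected,
locally finite and without loops. Its edges carry weights
$\mu_{xy}=\mu_{yx}>0$, and
\[
\mu(x)=\sum_{y\sim x}\mu_{xy},\qquad
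\Delta u(x)=\frac1{\mu(x)}\sum_{y\sim x}\mu_{xy}\bigl(u(y)-u(x)\bigr).
\]
The Dirichlet form is
$\cE(\phi,\psi)=\sum_{\{x,y\}\in E}\mu_{xy}(\phi(x)-\phi(y))(\psi(x)-\psi(y))$.
Given a root $o$, we write $|x|=d(o,x)$ for the graph distance, and
\[
B_n=\{|x|\le n\},\qquad S_n=\{|x|=n\},\qquad
b_n=\sum_{x\in S_n,\ y\in S_{n+1}}\mu_{xy}.
\]
A \emph{weighted half-line} is the graph $\N_0$, rooted at $0$, with
weights on the edges $\{n,n+1\}$. By a \emph{manifold} we mean a complete,
connected, noncompact Riemannian manifold without boundary. There $\mu$ is
the Riemannian measure, $|x|$ and $B_r$ refer to the geodesic distance from
$o$, and solutions are of class $C^2$.

For the scalar inequality the sharp power and logarithm were found by
Grigor'yan and Sun \cite{GS14} on manifolds and by Gu, Huang and Sun
\cite{GHS23} on graphs. Grigor'yan, Sun and Verbitsky \cite{GSV20}
conjectured that
\[
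\int^\infty \frac{r^{2q-1}}{\mu(B_r)^{q-1}}\,dr=\infty
\]
always excludes positive solutions. Gu, Hao, Huang and Sun proved this on
graphs by flow decomposition \cite{GHHS-scalar}. For manifolds see
\cite{FlowM,QS}, and for quasilinear, gradient and fractional versions see
\cite{Cheng,GHHS-p,QSX}. Systems were studied in \cite{XWS} on manifolds
and in \cite{DM,MDN,MQD} on graphs. Our starting point is the theorem of
\cite{GHHS-system}: if $pq>1$, $p\ne q$ and
\begin{equation}\label{eq:source}
\sum_{n\ge2}\frac{n^{2pq+2P-1}}{\mu(B_n)^{pq-1}}=\infty,
\end{equation}
then \eqref{eq:LE} has no positive solution on the graph. Half-line
examples in \cite{GHHS-system} show that this is sharp among bounds of the
form $n^D(\log n)^\theta$.

The sharp results in this subject follow a common pattern. Nonexistence is
proved by a testing argument designed for the equation at hand, and the
condition obtained is then found to match a radial example. We show here
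that, for a large class of semilinear systems, the match is forced. Each
graph determines a single half-line, of no larger volume, on which every
system of the class that is solvable on the graph is solvable too.

The half-line is built from harmonic measure. Let $\omega_n(x)$,
$x\in S_n$, be the probability that the random walk started at $o$ first
reaches $S_n$ at $x$. For $\phi\ge0$ consider the geometric mean
\[
\cM_n\phi=\prod_{x\in S_n}\phi(x)^{\omega_n(x)}.
\]
Put $c_{-1}=0$ and, for $n\ge0$,
\begin{equation}\label{eq:cm}
\begin{aligned}
m_n&=\cM_n(\mu/\omega_n),\\
c_n&=\min\bigl\{\cE(\phi,\phi):\ \phi\ge0,\ \phi=0\text{ off }B_n,\
\cM_n\phi=1\bigr\}.
\end{aligned}
\end{equation}
Thus $\log m_n$ is the entropy of $\omega_n$ with respect to $\mu$.

\begin{theorem}\label{thm:comparison}
On every weighted graph,
\begin{equation}\label{eq:cm-bounds}
0<c_n\le b_n,\qquad c_{n-1}+c_n\le m_n\le\mu(S_n),\qquad n\ge0.
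\end{equation}
If $u\ge0$ and $-\Delta u\ge f\ge0$ on $V$, then
\begin{equation}\label{eq:comparison}
\cM_k u\ \ge\ \sum_{n=k}^\infty\frac1{c_n}\sum_{j=0}^n m_j\,\cM_j f,
\qquad k\ge0.
\end{equation}
\end{theorem}

On a half-line \eqref{eq:comparison} is an equality for the Green
potential $u$ of $f$. For a point source at $o$ it implies the
Nash-Williams bound $\sum_n1/b_n$ for the resistance from $o$ to infinity
\cite{NW}.

Geometric means commute with products and powers, so Theorem
\ref{thm:comparison} applies directly to systems. Call
$F:\N_0\times(0,\infty)^N\to(0,\infty)$ \emph{admissible} if, for each $n$,
the function
\[
(t_1,\dots,t_N)\longmapsto\log F(n,e^{t_1},\dots,e^{t_N})
\]
is convex and nondecreasing in each variable. This class contains the
monomials $a(n)\prod_ju_j^{a_j}$ with $a(n)>0$ and $a_j\ge0$, and it is
closed under sums, products, maxima and positive powers. A solution of a
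system is \emph{positive} if all its components are positive.

\begin{theorem}\label{thm:extremal}
Let $F_1,\dots,F_N$ be admissible. If the system
\begin{equation}\label{eq:general}
-\Delta u_i\ge F_i(|x|,u_1,\dots,u_N),\qquad 1\le i\le N,
\end{equation}
has a positive solution on a weighted graph, then it has one on the
half-line with edge weights $c_n$. Consequently, for any sequence $W(n)$
the following are equivalent.
\begin{enumerate}
\item No rooted weighted graph with $\mu(B_n)\le W(n)$ for all $n$ carries
a positive solution of \eqref{eq:general}.
\item No weighted half-line with $\mu(B_n)\le W(n)$ for all $n$ carries a
positive solution of \eqref{eq:general}.
\end{enumerate}
\end{theorem}

On a manifold $M$ we replace the distance by a \emph{smooth radius}. This
is a $1$-Lipschitz function $\rho$, smooth on $M\setminus\{o\}$, such that
$\rho(o)=0$ and $\rho(x)\ge|x|-3$. One always exists (Lemma
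\ref{lem:radius}). For a regular value $r>0$ let $\Omega_r$ be the
component of $\{\rho<r\}$ containing $o$. Let $S_r=\partial\Omega_r$, with
area measure $dA$, and let $\omega_r\,dA$ be the harmonic measure of
$\Omega_r$ seen from $o$. Put
\[
\cM_r\phi=\exp\int_{S_r}(\log\phi)\,\omega_r\,dA,\qquad
m(r)=\cM_r(1/\omega_r).
\]

\begin{theorem}\label{thm:manifold}
On every manifold, $0<m(r)\le A(S_r)$ and $\int_0^rm\le\mu(B_{r+3})$. If
$u\ge0$ and $-\Delta u\ge f\ge0$ with $f$ continuous, then for every
regular value $k>0$ of $\rho$,
\begin{equation}\label{eq:comparison-M}
\cM_ku\ \ge\ \int_k^\infty\frac1{m(r)}\int_0^r m(s)\,\cM_sf\,ds\,dr.
\end{equation}
\end{theorem}

The right side is the radial Green potential of a model manifold whose
spheres have area $m(r)$. This model need not be smooth at the critical
values of $\rho$.

We turn to explicit criteria, for the systems
\begin{equation}\label{eq:power}
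-\Delta u_i\ge(1+|x|)^{\gamma_i}\prod_{j=1}^Nu_j^{a_{ij}},
\qquad a_{ij}\ge0,\quad\gamma_i>-2,\quad 1\le i\le N.
\end{equation}
Write $Q=(a_{ij})-\mathrm{Id}$ and $h_i=2+\gamma_i$. The system is
\emph{superlinear} if $Q\beta\in(0,\infty)^N$ for some
$\beta\in(0,\infty)^N$. For \eqref{eq:LE} this means $pq>1$. For a
superlinear system the set
\[
\Bigl\{y\in[0,\infty)^N:\ \sum_j(Q^{\mathsf T}y)_j^+\le1\Bigr\}
\]
is a compact polytope, since $y\cdot Q\beta\le\max_j\beta_j$ on it. Let $Y$
be the face on which $h\cdot y$ is largest. Let $I$ be the set of indices
$i$ such that $(Q^{\mathsf T}y)_i\ne0$ for some $y\in Y$. Define
\begin{equation}\label{eq:exponents}
D=2+h\cdot y\quad(y\in Y),\qquad
\vartheta=\max_{y\in Y}\sum_{i\in I}y_i.
\end{equation}
The system is \emph{regular} if $\sum_{i\in I}y_i$ is constant on $Y$. This
holds when $Y$ is a point, and hence, for each matrix, for all $\gamma$
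outside finitely many hyperplanes.

Let $W$ be positive and nondecreasing on $[1,\infty)$; only its behaviour
at infinity matters. We call $W$ a \emph{Liouville bound} on graphs, or on
manifolds, if no such space with $\mu(B_r)=O(W(r))$ carries a positive
solution.

\begin{theorem}\label{thm:power}
Let \eqref{eq:power} be superlinear. The following hold both on graphs and
on manifolds.
\begin{enumerate}
\item The function $r^D(\log r)^\theta$ is a Liouville bound if
$\theta<\vartheta$, and is not one if $\theta>\vartheta$.
\item If the system is regular and $\vartheta>0$, then $W$ is a Liouville
bound if and only if
\begin{equation}\label{eq:test}
\int_1^\infty\Bigl(\frac{r^D}{W(r)}\Bigr)^{1/\vartheta}\frac{dr}r=\infty.
\end{equation}
\item If $\vartheta=0$, then $W$ is a Liouville bound if and only if
$r^D/W(r)$ is unbounded.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:inverse}
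Suppose that $Q$ has an inverse $K$ with nonnegative entries, and that
$\alpha=Kh$ has a unique largest entry $\alpha_l$. Then \eqref{eq:power} is
superlinear and regular, $D=2+\alpha_l$, and $\vartheta=K_{ll}$.
\end{corollary}

For example, for the cyclic system $-\Delta u_i\ge u_{i+1}^{p_i}$,
$u_{N+1}=u_1$, with $p_1\cdots p_N>1$, the matrix $K$ is positive and
$K_{ll}=1/(p_1\cdots p_N-1)$. For the system
\[
-\Delta u\ge u^av^p,\qquad-\Delta v\ge u^qv^b,\qquad 0\le a,b<1,
\]
with $\Lambda=pq-(1-a)(1-b)>0$ and $p-b>q-a$, one finds
$D=2+2(p+1-b)/\Lambda$ and $\vartheta=(1-b)/\Lambda$.

Since no constant is lost in \eqref{eq:comparison-M}, the comparison also
detects exponential thresholds. This settles the volume problem for
\eqref{eq:LE} in the whole quadrant of exponents.

\begin{theorem}\label{thm:LE}
Let $p,q>0$. A function $W$ is a Liouville bound for \eqref{eq:LE} on
manifolds if and only if
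\begin{align}
\int_1^\infty\frac{r^{2pq+2P-1}}{W(r)^{pq-1}}\,dr&=\infty
&&\text{when }pq>1,\ p\ne q,\label{eq:LE1}\\
\int_1^\infty\frac{r^{2p-1}}{W(r)^{p-1}}\,dr&=\infty
&&\text{when }p=q>1,\label{eq:LE2}\\
\liminf_{r\to\infty}e^{-(\sqrt p+\sqrt q)r}\,W(r)&=0
&&\text{when }pq=1,\label{eq:LE3}\\
\int_1^\infty\frac{r\,dr}{\log(e+W(r))}&=\infty
&&\text{when }pq<1.\label{eq:LE4}
\end{align}
For $pq>1$ the same characterization holds on graphs.
\end{theorem}

\begin{remark}
Some special cases were known. The sufficiency of \eqref{eq:LE1} on graphs
is the criterion \eqref{eq:source} of \cite{GHHS-system}. On the diagonal
$p=q$ the system reduces to a scalar inequality. For $p>1$ this is the
problem discussed above, for $p=1$ it is the growth estimate under a
spectral gap \cite{Brooks,LW}, and for $p<1$ see \cite{QSX,SX}. Condition
\eqref{eq:LE4} is Grigor'yan's test for stochastic completeness
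\cite{Gri99}.

The jump of the logarithmic exponent at $p=q$, observed in
\cite{GHHS-system}, can be read off from \eqref{eq:exponents}. Off the
diagonal $Y$ is a point and $I$ has one element. On the diagonal $Y$ is a
segment and $I=\{1,2\}$. For systems that are not regular we do not give a
closed test valid for every $W$, although Theorem \ref{thm:extremal} still
reduces the question on graphs to half-lines.
\end{remark}

The proof of the comparison starts from Hadamard's variational formula,
which splits the Green function into layers, one for each sphere; see
\cite{HN} for a modern use of this splitting. In the $n$th layer the source
is swept out to $S_n$, the Green function of $B_n$ is applied on $S_n$, and
the result is extended harmonically inward. After normalization, each of
these three operations is a Markov kernel that carries harmonic measure to
harmonic measure. Jensen's inequality therefore controls its effect on
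geometric means, and the layers add up because geometric means are
superadditive. The normalization of the middle step is the classical
symmetric scaling of a positive matrix \cite{MO,Sinkhorn}.

Inequality \eqref{eq:comparison-M} may be compared with Talenti's theorem
\cite{Talenti}. There isoperimetry bounds a potential from above by a
radial one; here volume bounds it from below. The closest earlier
comparison of general graphs with paths that we know is due to Vir\'ag
\cite{Virag}, who bounds hitting times by decomposing a flow. That method,
like the one in \cite{GHHS-scalar,GHHS-system}, produces a random family of
paths adapted to one Green function. The half-line \eqref{eq:cm} serves all
potentials at once, and this is what a system requires.

Section \ref{sec:prelim} treats geometric means and the numbers $c_n$.
Section \ref{sec:hadamard} proves Theorems \ref{thm:comparison} and
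\ref{thm:manifold}. Section \ref{sec:line} analyses the resulting
one-dimensional inequalities. Section \ref{sec:proofs} deduces the
remaining results, using the examples constructed in Section
\ref{sec:sharp}.

\section{Preliminary estimates}\label{sec:prelim}

For a probability measure $\nu$ and a bounded measurable $\phi\ge0$, let
$\cM_\nu\phi=\exp\int\log\phi\,d\nu$, with $\log0=-\infty$. This functional
is monotone and multiplicative, and $\cM_\nu\phi\le\int\phi\,d\nu$.

\begin{lemma}\label{lem:means}
Let all functions below be bounded and nonnegative.
\begin{enumerate}
\item If $\phi_s(x)$ is jointly measurable, $\tau$ is a $\sigma$-finite
measure, and $\Phi\ge\int\phi_s\,d\tau(s)$ holds $\nu$-almost everywhere,
then $\cM_\nu\Phi\ge\int\cM_\nu\phi_s\,d\tau(s)$.
\item If $K$ is a Markov kernel and $\nu K=\nu'$, then
$\cM_\nu(K\phi)\ge\cM_{\nu'}\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
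For $\eps>0$,
\[
\int\frac{\cM_\nu\phi_s}{\cM_\nu(\Phi+\eps)}\,d\tau
=\int\cM_\nu\Bigl(\frac{\phi_s}{\Phi+\eps}\Bigr)d\tau
\le\iint\frac{\phi_s}{\Phi+\eps}\,d\nu\,d\tau\le1.
\]
Letting $\eps\downarrow0$ gives (i). For (ii), integrate Jensen's
inequality $\log K\phi\ge K\log\phi$ against $\nu$.
\end{proof}

We now work on a weighted graph. Put $L=-\mu\Delta$, so that
$\cE(\phi,\psi)=\sum_x L\phi(x)\psi(x)$ for finitely supported $\psi$. Let
\[
G_n\sigma(x)=\sum_{y\in B_n}g_n(x,y)\sigma(y)
\]
be the solution of $Lu=\sigma$ in $B_n$ that vanishes off $B_n$. The kernel
$g_n$ is symmetric, and it is positive on $B_n\times B_n$ because $B_n$ is
connected. We set $B_{-1}=\emptyset$ and $G_{-1}=0$.

For $\phi$ defined on $S_n$, let
\[
H_n\phi(x)=\sum_{z\in S_n}H_n(x,z)\phi(z)
\]
be the function that equals $\phi$ on $S_n$, is harmonic in $B_{n-1}$, and
vanishes off $B_n$. Then $H_n$ is a Markov kernel from $B_n$ to $S_n$, and
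$\omega_n=H_n(o,\cdot)$. Every $z\in S_n$ is joined to $o$ by a path whose
other vertices lie in $B_{n-1}$, so $\omega_n>0$ on $S_n$. For $\sigma$
defined on a subset of $B_n$, its balayage onto $S_n$ is
\[
H_n^*\sigma(z)=\sum_x\sigma(x)H_n(x,z).
\]

\begin{lemma}\label{lem:transport}
Let $k\le n$, let $\phi\ge0$ be defined on $S_n$, and let $\sigma\ge0$ be
defined on $S_k$. Then
\begin{align}
\cM_k(H_n\phi)&\ge\cM_n\phi,\label{eq:inward}\\
\cM_n(H_n^*\sigma/\omega_n)&\ge\cM_k(\sigma/\omega_k).\label{eq:outward}
\end{align}
\end{lemma}

\begin{proof}
Since $H_n(\cdot,z)$ is harmonic in $B_{k-1}$, we have
$\sum_{x\in S_k}\omega_k(x)H_n(x,z)=\omega_n(z)$. Lemma \ref{lem:means}(ii)
now gives \eqref{eq:inward}. By the same identity,
\[
K(z,x)=\frac{\omega_k(x)H_n(x,z)}{\omega_n(z)}
\]
is a Markov kernel from $S_n$ to $S_k$. It satisfies $\omega_nK=\omega_k$
and $K(\sigma/\omega_k)=H_n^*\sigma/\omega_n$, whence \eqref{eq:outward}.
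\end{proof}

\begin{lemma}\label{lem:scaling}
The minimum in \eqref{eq:cm} is attained and positive. For every
$\sigma\ge0$ supported on $S_n$,
\begin{equation}\label{eq:scaling}
\cM_n(G_n\sigma)\ge\frac1{c_n}\,\cM_n(\sigma/\omega_n).
\end{equation}
\end{lemma}

\begin{proof}
The form $\cE$ is positive definite on the finite-dimensional space of
functions supported in $B_n$. The constraint set is closed, nonempty, and
does not contain $0$. Hence there is a minimizer $\phi$, and $c_n>0$. The
constraint forces $\phi>0$ on $S_n$, and the Dirichlet principle gives
$L\phi=0$ in $B_{n-1}$. By the Lagrange multiplier rule,
$L\phi=\lambda\omega_n/\phi$ on $S_n$ for some $\lambda$. Multiplying by
$\phi$ and summing, we find $\lambda=c_n$. Thus
$\phi=c_nG_n(\omega_n/\phi)$, which says that
\[
K(x,z)=\frac{c_n\,g_n(x,z)\,\omega_n(z)}{\phi(x)\phi(z)},\qquad x,z\in S_n,
\]
is a Markov kernel. As $g_n$ is symmetric, $\omega_nK=\omega_n$. Moreover
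$K(\phi\sigma/\omega_n)=c_nG_n\sigma/\phi$. Apply Lemma
\ref{lem:means}(ii) and use $\cM_n\phi=1$.
\end{proof}

\begin{lemma}\label{lem:bounds}
The inequalities \eqref{eq:cm-bounds} hold.
\end{lemma}

\begin{proof}
The competitor $\1_{B_n}$ gives $c_n\le b_n$, and comparison with the
arithmetic mean gives $m_n\le\mu(S_n)$. Also $c_0=m_0=\mu(o)$.

Let $n\ge1$. Put $\chi=(m_n\omega_n/\mu)^{1/2}$ on $S_n$ and $\chi=0$
elsewhere. Then $\cM_n\chi=1$, and since $\chi\ge0$,
\[
\cE(\chi,\chi)\le\sum_x\mu(x)\chi(x)^2=m_n.
\]
Write $\chi=\phi-\psi$ with $\phi=H_n\chi$ and $\psi=\phi\1_{B_{n-1}}$. As
$L\phi=0$ in $B_{n-1}$, we have $\cE(\phi,\psi)=0$. By \eqref{eq:inward},
$\cM_{n-1}\psi\ge1$. Therefore
\[
m_n\ge\cE(\chi,\chi)=\cE(\phi,\phi)+\cE(\psi,\psi)\ge c_n+c_{n-1}.
\qedhere
\]
\end{proof}

\section{Lower bounds for potentials via Hadamard decomposition}
\label{sec:hadamard}

\subsection{Weighted graphs}

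\begin{proof}[Proof of Theorem \ref{thm:comparison}]
By Lemma \ref{lem:bounds}, only \eqref{eq:comparison} remains. Let
$u_n=G_n(f\mu)$. The maximum principle gives $0\le u_n\le u$. The
difference $u_n-u_{n-1}$ is harmonic in $B_{n-1}$ and equals $u_n$ on
$S_n$, so it is $H_nu_n$. Since $u_{k-1}$ vanishes on $S_k$,
\[
u\ge\sum_{n=k}^\infty H_nu_n\qquad\text{on }S_k.
\]
Lemma \ref{lem:means}(i) and \eqref{eq:inward} yield
\begin{equation}\label{eq:layers}
\cM_ku\ge\sum_{n=k}^\infty\cM_nu_n.
\end{equation}

For $z\in S_n$ the function $g_n(\cdot,z)$ is harmonic in $B_{n-1}$, so
$g_n(x,z)=\sum_{w\in S_n}H_n(x,w)g_n(w,z)$ for $x\in B_n$. By the symmetry
of $g_n$,
\[
u_n=G_n\sigma_n\quad\text{on }S_n,\qquad\text{where}\quad
\sigma_n=\sum_{j=0}^nH_n^*\bigl(f\mu|_{S_j}\bigr).
\]
Using \eqref{eq:scaling}, then Lemma \ref{lem:means}(i) and
\eqref{eq:outward}, we obtain
\[
c_n\,\cM_nu_n\ge\cM_n(\sigma_n/\omega_n)
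\ge\sum_{j=0}^n\cM_j(f\mu/\omega_j)=\sum_{j=0}^nm_j\,\cM_jf.
\]
Inserting this in \eqref{eq:layers} proves \eqref{eq:comparison}.
\end{proof}

\subsection{Manifolds}

\begin{lemma}\label{lem:radius}
Every manifold has a smooth radius.
\end{lemma}

\begin{proof}
There is a smooth function $\tilde d$ with
$\bigl|\tilde d(x)-|x|\bigr|\le1$ and
$|\nabla\tilde d(x)|\le1+e^{-|x|}$; compare \cite{GW}. Indeed, take a
locally finite partition of unity $(\chi_l)$ with compact supports in
coordinate charts, and let $d_l$ be a mollification of $|x|$ in the $l$th
chart. On $\operatorname{supp}\chi_l$, both $\bigl|d_l-|x|\bigr|$ and
$(|\nabla d_l|-1)^+$ can be made as small as we like. For
$\tilde d=\sum\chi_ld_l$ we have
\[
\nabla\tilde d=\sum_l\chi_l\nabla d_l+\sum_l(d_l-|x|)\nabla\chi_l,
\]
so sufficiently fine mollifications give both bounds. Now set
\[
\rho=\log\bigl(e+e^{\tilde d}\bigr)-\log\bigl(e+e^{\tilde d(o)}\bigr).
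\]
Then $|\nabla\rho|=|\nabla\tilde d|/(1+e^{1-\tilde d})\le1$ and
$\rho\ge|x|-1-\log(2e)\ge|x|-3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
Since $\rho$ is proper, its regular values form an open subset of
$(0,\infty)$, of full measure by Sard's theorem. All radii below are
regular. The domain $\Omega_r$ is smooth and relatively compact, and
$\overline{\Omega}_s\subset\Omega_r$ for $s<r$. Let $H_r(x,z)$ be its
Poisson kernel with respect to $dA$. The density $\omega_r=H_r(o,\cdot)$ is
smooth, and it is positive by Hopf's lemma. Comparison with the arithmetic
mean gives $m(r)\le A(S_r)$. The coarea formula and $|\nabla\rho|\le1$ then
give $\int_0^rm\le\mu(\{\rho<r\})\le\mu(B_{r+3})$.

Write $H_r\phi$ for the harmonic extension of $\phi$, and put
$H_r^*\sigma=\int_{S_s}\sigma(x)H_r(x,\cdot)\,dA(x)$ for $\sigma$ defined
on $S_s$, $s<r$. The function $H_r(\cdot,z)$ is harmonic near
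$\overline\Omega_s$, so $H_r^*\omega_s=\omega_r$. The proof of Lemma
\ref{lem:transport} therefore applies, and \eqref{eq:inward},
\eqref{eq:outward} hold for continuous data on $S_r$ and $S_s$.

Let $u_r\in C^{1,1/2}(\overline\Omega_r)$ be the weak solution of
$-\Delta u_r=f$ in $\Omega_r$ with zero boundary values, and let
$\sigma_r=|\nabla u_r|$ on $S_r$. By the maximum principle,
$0\le u_r\le u_{r'}\le u$ in $\Omega_r$ for $r<r'$. Green's formula gives
$\int_{S_r}\sigma_r\phi\,dA=\int_{\Omega_r}fH_r\phi\,d\mu$ for smooth
$\phi$. Together with the coarea formula, this shows that almost everywhere
on $S_r$,
\[
\sigma_r=\int_{\Omega_r}f(x)H_r(x,\cdot)\,d\mu(x)
\ge\int_0^rH_r^*(f|_{S_s})\,ds.
\]
By Lemma \ref{lem:means}(i) and \eqref{eq:outward},
\begin{equation}\label{eq:flux-M}
m(r)\,\cM_r\sigma_r=\cM_r(\sigma_r/\omega_r)\ge\int_0^rm(s)\,\cM_sf\,ds.
\end{equation}

Next we recall the proof of Hadamard's formula. Fix $r$ and let
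$r'\downarrow r$. The flow of $\nabla\rho/|\nabla\rho|^2$ carries $S_r$ to
$S_{r'}$ in time $r'-r$, so $\Omega_{r'}$ is a smooth deformation of
$\Omega_r$. Hence the norms of $u_{r'}$ in
$C^{1,1/2}(\overline\Omega_{r'})$ stay bounded \cite[Section 8.11]{GT}. In
particular $u_{r'}=O(r'-r)$ on $S_r$. Since
\[
u_{r'}-u_r=H_r(u_{r'}|_{S_r})\qquad\text{in }\Omega_r,
\]
we have $u_{r'}\to u_r$ uniformly, and thus in $C^1(\overline\Omega_r)$.
Integrating $\nabla u_{r'}$ along the flow lines from $S_r$ to $S_{r'}$, we
see that $u_{r'}/(r'-r)\to\sigma_r/|\nabla\rho|$ uniformly on $S_r$.
Therefore, for $x\in\Omega_r$,
\[
\lim_{r'\downarrow r}\frac{u_{r'}(x)-u_r(x)}{r'-r}
=H_r\Bigl(\frac{\sigma_r}{|\nabla\rho|}\Bigr)(x)\ge H_r\sigma_r(x).
\]

For $x\in S_k$, the function $r\mapsto u_r(x)$ extends to a nondecreasing
function on $(k,\infty)$ with values in $[0,u(x)]$. The integral of its
derivative is at most its total increase, so
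$u\ge\int_k^\infty H_r\sigma_r\,dr$ on $S_k$. Lemma \ref{lem:means}(i) and
\eqref{eq:inward} give $\cM_ku\ge\int_k^\infty\cM_r\sigma_r\,dr$. Now
\eqref{eq:comparison-M} follows from \eqref{eq:flux-M}.
\end{proof}

\section{Estimates on the half-line}\label{sec:line}

We treat graphs and manifolds together. The radial variable ranges over
$\N_0$ with counting measure, or over $(0,\infty)$ with Lebesgue measure,
and integral signs are used in both cases. We are given measurable
functions with $0<c\le m<\infty$ almost everywhere and
\[
\cV(r)=\int_{[0,r)}m<\infty.
\]
On graphs they come from \eqref{eq:cm}, and on manifolds we take $c=m$. Put
$g(r)=\int_{[r,\infty)}1/c$. By Tonelli's theorem, the operator on the
right of \eqref{eq:comparison} and \eqref{eq:comparison-M} is
\[
\cG f(r)=\int g(\max\{r,s\})\,f(s)\,m(s)\,ds.
\]
The constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ do not depend
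on the radial variable.

A \emph{radial solution} of \eqref{eq:power} will mean a family of
measurable functions, positive and finite almost everywhere, such that
\begin{equation}\label{eq:radial}
U_i\ge\cG f_i,\qquad f_i\gtrsim(1+r)^{\gamma_i}\prod_jU_j^{a_{ij}}
\qquad\text{almost everywhere}.
\end{equation}
Since $a_{ij}\ge0$, we may replace $U_i$ by $\cG f_i$, and we always do so.
Then $U_i$ is nonincreasing, and $U_i$, $g$ and $\int_{[0,r]}f_im$ are
positive and finite for $r\ge1$.

\subsection{Superlinear systems}

For $y\in Y$ write $z=Q^{\mathsf T}y$ and
\[
\kappa(y)=\sum_{i:\,z_i\ne0}y_i.
\]
Put $\delta=D-2=h\cdot y>0$. Note that $\sum_jz_j^+=1$, since otherwise a
multiple of $y$ would give a larger value of $h\cdot y$. We read
$\ell^{1/0}$ as $\ell^\infty$.

\begin{proposition}\label{prop:necessary}
If a superlinear system \eqref{eq:power} has a radial solution, then for
every $y\in Y$,
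\[
\bigl(2^{kD}/\cV(2^k)\bigr)_{k\ge1}\in\ell^{1/\kappa(y)}.
\]
\end{proposition}

\begin{proof}
Let $\cI_k=[2^{k-1},2^k)$, $g_k=g(2^k)$ and $\psi_k=2^{k\delta}g_k$. The
Cauchy--Schwarz inequality and $c\le m$ give
\begin{equation}\label{eq:CS}
4^{k-1}\le\int_{\cI_k}\frac1c\int_{\cI_k}m\le g_{k-1}\int_{\cI_k}m.
\end{equation}
Thus $2^{kD}/\cV(2^k)\lesssim\psi_{k-1}$, and it suffices to prove
$\psi\in\ell^{1/\kappa(y)}$. Call $k\ge1$ \emph{good} if
$\psi_k\ge\psi_{k-1}/2$. Then
\[
\psi_k\le2^{-k}\psi_0+\sum_{l\le k,\ l\text{ good}}2^{l-k}\psi_l.
\]
Convolution with a geometric sequence preserves $\ell^s$ for
$0<s\le\infty$. We therefore need only estimate $\psi$ at good indices.

Put
\[
U_{i,k}=U_i(2^k),\qquad \pi_{i,k}=g_k\int_{\cI_k}f_im.
\]
From $U_i=\cG f_i$ we get
$U_{i,k}\ge g_k\sum_{l\le k}\pi_{i,l}/g_l+\sum_{l>k}\pi_{i,l}$. In
particular,
\begin{equation}\label{eq:two-sums}
\frac{U_{i,k}}{g_k}\ge\sum_{l=1}^k\frac{\pi_{i,l}}{g_l},\qquad
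U_{i,k}\ge\sum_{l=k}^\infty\pi_{i,l}.
\end{equation}
If $k$ is good, then $g_k\gtrsim g_{k-1}$. Since $U_j\ge U_{j,k}$ on
$\cI_k$, \eqref{eq:radial} and \eqref{eq:CS} give
$\pi_{i,k}\gtrsim2^{kh_i}\prod_jU_{j,k}^{a_{ij}}$. Raise this to the power
$y_i$ and multiply over $i$. As $h\cdot y=\delta$ and $\sum z_i^+=1$, we
obtain for good $k$
\begin{equation}\label{eq:product}
\psi_k\lesssim\prod_{i=1}^NX_{i,k},\qquad
X_{i,k}=\Bigl(\frac{\pi_{i,k}}{U_{i,k}}\Bigr)^{y_i}
\Bigl(\frac{g_k}{U_{i,k}}\Bigr)^{z_i^+}U_{i,k}^{\,z_i^-}.
\end{equation}
The three factors of $X_{i,k}$ are bounded in $k$, by \eqref{eq:two-sums}
and the monotonicity of $U_i$.

We claim that $(X_{i,k})_k\in\ell^{1/y_i}$ whenever $y_i>0$ and $z_i\ne0$.
Let $\eps=|z_i|/y_i$. If $z_i>0$, then by \eqref{eq:two-sums},
\[
X_{i,k}^{1/y_i}\le
\frac{\pi_{i,k}/g_k}{\bigl(\sum_{l\le k}\pi_{i,l}/g_l\bigr)^{1+\eps}},
\]
which is summable by comparison with $\int^\infty t^{-1-\eps}dt$. If
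$z_i<0$, let $\eps'=\min\{\eps,1\}$. Then
\[
X_{i,k}^{1/y_i}=\pi_{i,k}U_{i,k}^{\eps-1}\lesssim
\frac{\pi_{i,k}}{\bigl(\sum_{l\ge k}\pi_{i,l}\bigr)^{1-\eps'}},
\]
which is summable by comparison with $\int_0t^{\eps'-1}dt$. This proves the
claim. By H\"older's inequality, the product in \eqref{eq:product} belongs
to $\ell^{1/\kappa(y)}$.
\end{proof}

The next lemma relates $\kappa$ to $\vartheta$, and it supplies the
exponents of the examples in Section \ref{sec:sharp}. We use duality in
linear programming and the strict complementarity theorem of Goldman and
Tucker \cite{GoT}. The latter says that a solvable linear program and its
dual have optimal solutions such that, for every inequality constraint,
exactly one of the slack and the multiplier is positive.

\begin{lemma}\label{lem:LP}
Let \eqref{eq:power} be superlinear. Then $\sup_Y\kappa=\vartheta$, and the
supremum is attained if the system is regular. Moreover, there are
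$\beta\in[0,\delta]^N$ with $Q\beta\ge h$, and $t\in\R^N$, such that the
sets
\[
T=\{i:(Q\beta)_i=h_i\},\qquad I_+=\{i:\beta_i=\delta\},\qquad
I_-=\{i:\beta_i=0\}
\]
satisfy $I=I_+\cup I_-$ and
\begin{equation}\label{eq:t}
Qt\ge\1_I\ \text{ on }T,\qquad t\le\vartheta\ \text{ on }I_+,\qquad
t\ge0\ \text{ on }I_-.
\end{equation}
For a regular system, $t=\vartheta$ on $I_+$ and $t=0$ on $I_-$.
\end{lemma}

\begin{proof}
Consider the problem of minimizing $\delta'$ subject to $Q\beta\ge h$ and
$0\le\beta_i\le\delta'$. It is feasible by superlinearity. Its dual is to
maximize $h\cdot y$ subject to
\begin{equation}\label{eq:dual}
y,z',z''\ge0,\qquad Q^{\mathsf T}y=z'-z'',\qquad\sum_jz_j'=1.
\end{equation}
The common value is $\delta$, and the dual optima are the triples
$(y,z^+,z^-)$ with $y\in Y$. Choose a strictly complementary pair of optima
$\beta$ and $y_*$. Then $y_*$, $z_*^+$ and $z_*^-$ have supports exactly
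$T$, $I_+$ and $I_-$. By complementary slackness, a triple satisfying
\eqref{eq:dual} is optimal if and only if
\begin{equation}\label{eq:supports}
\operatorname{supp}y\subset T,\qquad\operatorname{supp}z'\subset I_+,\qquad
\operatorname{supp}z''\subset I_-.
\end{equation}
Hence $I=I_+\cup I_-$. On $Y$ we have $\kappa(y)\le\sum_{i\in I}y_i$, with
equality at every point $(1-s)y+sy_*$, $0<s\le1$. This proves the
assertions about $\kappa$.

Finally, $\vartheta$ is the maximum of $\sum_{i\in I}y_i$ under
\eqref{eq:dual} and \eqref{eq:supports}. The dual of this second program is
to minimize $\vartheta'$ over the pairs $(t,\vartheta')$ that satisfy
\eqref{eq:t} with $\vartheta'$ in place of $\vartheta$. So $t$ exists. If
the system is regular, then $y_*$ is optimal for the second program, and
complementary slackness gives equality on $I_+$ and $I_-$.
\end{proof}

\subsection{The Lane--Emden system with \texorpdfstring{$pq\le1$}{pq<=1}}

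\begin{proposition}\label{prop:sub}
Suppose that the radial variable is continuous, that $c=m$, and that
\eqref{eq:LE} has a radial solution.
\begin{enumerate}
\item If $pq=1$, then $\cV(r)\gtrsim e^{(\sqrt p+\sqrt q)r}$ for $r\ge2$.
\item If $pq<1$, then $\sum_{k\ge1}4^k/\log(e+\cV(2^k))<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J_1(r)=\int_0^rU_2^pm$ and $J_2(r)=\int_0^rU_1^qm$. On $[1,\infty)$
the functions $U_i$ and $J_i$ are positive and locally absolutely
continuous, and $-U_i'\ge J_i/m$. The logarithmic derivatives
$\xi_i=-U_i'/U_i$ and $\eta_i=J_i'/J_i$ are positive almost everywhere, and
\begin{equation}\label{eq:xi-eta}
\xi_1\eta_1\ge U_2^p/U_1,\qquad\xi_2\eta_2\ge U_1^q/U_2.
\end{equation}

(i) Here \eqref{eq:xi-eta} gives $(\xi_1\eta_1)^q\xi_2\eta_2\ge1$. Put
$\lambda=\sqrt p+\sqrt q$ and
\[
\Theta=\frac{J_1J_2}{U_1^qU_2^p}=\frac{m^2}{\eta_1\eta_2},\qquad
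\zeta=\frac{\Theta'}\Theta=q\xi_1+\eta_1+p\xi_2+\eta_2.
\]
Two applications of the arithmetic--geometric mean inequality give
\[
\zeta\ge2\sqrt{q\xi_1\eta_1}+2\sqrt{p\xi_2\eta_2}
=2\lambda\,\frac{q\sqrt{\xi_1\eta_1}+\sqrt{\xi_2\eta_2}}{q+1}\ge2\lambda.
\]
Hence $\Theta(r)\gtrsim e^{2\lambda r}$. Since $\xi_i\lesssim\zeta$ and
$\eta_i\le\zeta$, we also have
\[
1\le(\xi_1\eta_1)^q\xi_2\eta_2\lesssim
\zeta^{2q+2}\bigl(\eta_1\eta_2/\zeta^2\bigr)^{\min\{q,1\}}.
\]
That is, $\eta_1\eta_2\gtrsim\zeta^{-2P}$. It follows that
$m^{-1/P}\lesssim\zeta\,\Theta^{-1/(2P)}=-2P(\Theta^{-1/(2P)})'$. By
Jensen's inequality, for $r\ge1$,
\[
\int_r^{r+1}m\ge\Bigl(\int_r^{r+1}m^{-1/P}\Bigr)^{-P}
\gtrsim\Theta(r)^{1/2}\gtrsim e^{\lambda r}.
\]

(ii) Choose $y_1,y_2>0$ with $y_1+y_2=1$ and $q<y_1/y_2<1/p$. By
\eqref{eq:xi-eta}, there are $\eps_1,\eps_2>0$ with
$\prod_i(\xi_i\eta_iU_i^{\eps_i})^{y_i}\ge1$. Thus
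\[
\frac1{\eta_1+\eta_2}\le\eta_1^{-y_1}\eta_2^{-y_2}
\le\xi_1U_1^{\eps_1}+\xi_2U_2^{\eps_2}.
\]
The right side is the derivative of $-\sum_iU_i^{\eps_i}/\eps_i$, so it is
integrable on $[1,\infty)$. On the other hand $J_i\lesssim1+\cV$ there,
whence $\int_1^r(\eta_1+\eta_2)\lesssim\log(e+\cV(r))$. By the
Cauchy--Schwarz inequality,
\[
\frac{4^{k}}{\log(e+\cV(2^k))}\lesssim
\int_{2^{k-1}}^{2^k}\frac{dr}{\eta_1+\eta_2}.
\]
Summation over $k$ completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
Let $u$ be a positive solution and $U_i(n)=\cM_nu_i$. Admissibility and
Jensen's inequality give $\cM_n\bigl(F_i(n,u)\bigr)\ge F_i(n,U(n))$. The
half-line with edge weights $c_n$ has vertex measure
$\bar\mu(n)=c_{n-1}+c_n\le m_n$. Define
\[
w_i(k)=\sum_{n=k}^\infty\frac1{c_n}\sum_{j=0}^n\bar\mu(j)F_i(j,U(j)).
\]
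By Theorem \ref{thm:comparison}, $0<w_i\le U_i$. Moreover,
\[
c_k\bigl(w_i(k)-w_i(k+1)\bigr)=\sum_{j=0}^k\bar\mu(j)F_i(j,U(j)).
\]
Taking differences in $k$, we see that the Laplacian $\bar\Delta$ of the
half-line satisfies
\[
-\bar\Delta w_i(k)=F_i(k,U(k))\ge F_i(k,w(k)),\qquad k\ge0.
\]
By \eqref{eq:cm-bounds}, $\bar\mu(\{0,\dots,n\})\le\mu(B_n)$. Hence (ii)
implies (i). The converse holds because half-lines are graphs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Suppose that a graph or manifold with $\mu(B_r)=O(W(r))$ carries a positive
solution. Let $U_i$ and $f_i$ be the geometric means of $u_i$ and of the
right side of \eqref{eq:power}. On a manifold $r\le|x|\le r+3$ on $S_r$. So
in both settings Theorems \ref{thm:comparison} and \ref{thm:manifold} give
\eqref{eq:radial}, and $\cV(r)\lesssim W(2r)$ for $r\ge3$. By Proposition
\ref{prop:necessary},
\begin{equation}\label{eq:necessary-W}
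\bigl(2^{kD}/W(2^k)\bigr)_k\in\ell^{1/\kappa(y)}\qquad\text{for every }y\in Y.
\end{equation}

If $W=r^D(\log r)^\theta$ with $\theta<\vartheta$, Lemma \ref{lem:LP}
provides $y\in Y$ with $\kappa(y)>\theta$. This contradicts
\eqref{eq:necessary-W}. If the system is regular, we may take
$\kappa(y)=\vartheta$. As $W$ is monotone, \eqref{eq:necessary-W} then says
that the integral in \eqref{eq:test} converges when $\vartheta>0$. When
$\vartheta=0$ the system is automatically regular, and
\eqref{eq:necessary-W} says that $r^D/W(r)$ is bounded. This proves the
nonexistence assertions. The existence assertions are Theorem
\ref{thm:sharp-power} below.
\end{proof}

\begin{remark}
Only the quantity $\cV$ entered this proof. Thus the nonexistence criteria,
including \eqref{eq:source}, remain valid when $\mu(B_n)$ is replaced by
$m_0+\dots+m_n$, which is never larger.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:inverse}]
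The vector $\alpha$ has positive entries and $Q\alpha=h$, so the system is
superlinear. If $z=Q^{\mathsf T}y$ and $\sum z_j^+\le1$, then
$h\cdot y=\alpha\cdot z\le\alpha_l$. Equality holds only when $z$ is the
$l$th coordinate vector $e_l$. Since $K^{\mathsf T}e_l\ge0$, we get
$Y=\{K^{\mathsf T}e_l\}$, $I=\{l\}$ and $\vartheta=K_{ll}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:LE}]
If $pq>1$, then
\[
K=\frac1{pq-1}\begin{pmatrix}1&p\\q&1\end{pmatrix},\qquad
\alpha=\frac2{pq-1}\begin{pmatrix}p+1\\q+1\end{pmatrix}.
\]
For $p\ne q$, Corollary \ref{cor:inverse} gives $1/\vartheta=pq-1$ and
$D/\vartheta=2pq+2P$. For $p=q$, the argument of the corollary gives
\[
Y=\{K^{\mathsf T}z:\ z\ge0,\ z_1+z_2=1\}.
\]
Thus $I=\{1,2\}$ and $y_1+y_2=1/(p-1)$ on $Y$. The system is again regular,
with $1/\vartheta=p-1$ and $D/\vartheta=2p$. In both cases Theorem
\ref{thm:power}(ii) applies.

Let $pq\le1$. By Theorem \ref{thm:manifold}, a positive solution on a
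manifold with $\mu(B_r)=O(W(r))$ gives a radial solution with
$\cV(r)\lesssim W(r+3)$. Proposition \ref{prop:sub} then shows that
\eqref{eq:LE3}, respectively \eqref{eq:LE4}, fails. The converse is Theorem
\ref{thm:sharp-sub} below.
\end{proof}

\section{Sharpness on half-lines and model manifolds}\label{sec:sharp}

A \emph{model} is $\R^d$, for any fixed $d\ge2$, with a smooth metric
$dr^2+\psi(r)^2d\theta^2$. Any smooth positive function on $[1,\infty)$ is
the area $m(r)$ of the spheres of radius $r\ge1$ in a model that is
Euclidean near the origin. On a model we take $c=m$. On a half-line we let
$c$ and $m$ be the edge and vertex weights. In either case
$-\Delta\cG f=f$ for radial $f\ge0$ with $\cG f<\infty$, where $f$ is
assumed smooth on a model.

The following lemma regularizes an arbitrary volume bound.

\begin{lemma}\label{lem:envelope}
Let $(\phi_k)_{k\ge0}$ be positive and summable, and let $\eps>0$. There is
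a smooth bounded function $\phi>0$ on $[1,\infty)$ such that
$\phi(2^k)\ge\phi_k$ and
\begin{equation}\label{eq:slow}
s|\phi'(s)|\le\eps\phi(s),\qquad\int_1^\infty\phi(s)\frac{ds}s<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Take $\phi(s)=\sum_k\phi_k/\cosh\bigl(\eps\log(s/2^k)\bigr)$. Each term
satisfies the derivative bound, and its integral against $ds/s$ is at most
$\pi\phi_k/\eps$.
\end{proof}

\begin{lemma}\label{lem:construction}
Let \eqref{eq:power} be superlinear. Let $\phi>0$ be smooth and bounded,
and let it satisfy \eqref{eq:slow} with $\eps$ sufficiently small in terms
of $Q$ and $h$. Assume that the system is regular or that $\phi$ is
nonincreasing. Then there are a weighted half-line and a model, each with
\[
\mu(B_r)\asymp r^D\phi(r)^{-\vartheta}\qquad(r\ge1),
\]
on which \eqref{eq:power} has a positive solution.
\end{lemma}

\begin{proof}
We use the variable $s=1+r$. Take $c=s^{D-1}\phi(s)^{-\vartheta}$ as the
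edge weight of the half-line, and as the area function of the model for
$r\ge1$. For small $\eps$ the volume is as stated. With
$\Gamma=s^{-\delta}\phi^\vartheta$, we have $g\asymp\Gamma$ and
$m\asymp s/\Gamma$ for $r\ge1$.

Take $\beta$ and $t$ from Lemma \ref{lem:LP}, and set
\[
U_i=s^{-\beta_i}\phi^{t_i},\qquad
f_i=s^{\gamma_i}\prod_jU_j^{a_{ij}}=s^{-2}U_iE_i,\qquad
E_i=s^{h_i-(Q\beta)_i}\phi^{(Qt)_i}.
\]
On the model, modify $f_i$ near the origin to a comparable smooth radial
function. If $i\notin T$, the power of $s$ in $E_i$ is negative, so
$E_i\lesssim\phi$ for small $\eps$. If $i\in T$, then \eqref{eq:t} applies.
Altogether,
\begin{equation}\label{eq:E}
E_i\lesssim1\quad\text{for all }i,\qquad
E_i\lesssim\phi\quad\text{for }i\in I.
\end{equation}
All these functions vary by bounded factors on intervals $[s,2s]$. Hence in
both settings, for $r\ge1$,
\begin{equation}\label{eq:Gf}
\cG f_i(r)\lesssim
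\Gamma(s)\int_1^{2s}\frac{U_i(\tau)}{\Gamma(\tau)}E_i(\tau)\frac{d\tau}\tau
+\int_s^\infty U_i(\tau)E_i(\tau)\frac{d\tau}\tau.
\end{equation}

We claim that $\cG f_i\lesssim U_i$. If $i\notin I$, then
$0<\beta_i<\delta$. For small $\eps$ there is $\eta>0$ such that
$s^\eta U_i$ is nonincreasing and $s^{-\eta}U_i/\Gamma$ is nondecreasing.
Since $E_i$ is bounded, \eqref{eq:Gf} gives the claim for $r\ge1$.

If $i\in I_+$, then $U_i/\Gamma=\phi^{t_i-\vartheta}$, and if $i\in I_-$,
then $U_i=\phi^{t_i}$. In the regular case these functions are constant.
Otherwise $\phi$ is nonincreasing and \eqref{eq:t} gives the signs of their
exponents. Thus for $i\in I$ and small $\eps$, the function $U_i$ is
nonincreasing and $U_i/\Gamma$ is nondecreasing. By \eqref{eq:E} and
\eqref{eq:Gf},
\[
\cG f_i\lesssim U_i\int_1^\infty\phi(\tau)\frac{d\tau}\tau\lesssim U_i
\qquad\text{for }r\ge1.
\]
For $r\le1$ the claim holds because $\cG f_i$ is bounded.

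Finally put $u_i=\ell^{\beta_i}\cG f_i$ with $\ell>0$. Then
\[
-\Delta u_i=\ell^{\beta_i}f_i,\qquad
s^{\gamma_i}\prod_ju_j^{a_{ij}}\le C\ell^{\beta_i+(Q\beta)_i}f_i,
\]
with $C$ independent of $\ell$. Since $(Q\beta)_i\ge h_i>0$, this is a
positive solution when $\ell$ is small.
\end{proof}

\begin{theorem}\label{thm:sharp-power}
Let \eqref{eq:power} be superlinear. In each of the following cases it has
a positive solution on a weighted half-line and on a model with
$\mu(B_r)=O(W(r))$.
\begin{enumerate}
\item $W(r)=r^D(\log r)^\theta$ for large $r$, with $\theta>\vartheta$.
\item The system is regular, $\vartheta>0$, and the integral in
\eqref{eq:test} converges.
\item $\vartheta=0$ and $r^D/W(r)$ is bounded.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:construction}. In case (iii) take
$\phi(s)=s^{-\eps}$. This also covers (i) when $\vartheta=0$. In case (i)
with $\vartheta>0$ take $\phi(s)=(C+\log s)^{-\theta/\vartheta}$ with $C$
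large. In case (ii) the sequence
$\phi_k=(2^{kD}/W(2^k))^{1/\vartheta}$ is summable, and we take $\phi$ from
Lemma \ref{lem:envelope}. For $2^k\le r<2^{k+1}$ we then have
\[
r^D\phi(r)^{-\vartheta}\lesssim2^{kD}\phi_k^{-\vartheta}=W(2^k)\le W(r).
\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:sharp-sub}
Suppose that $pq=1$ and \eqref{eq:LE3} fails, or that $pq<1$ and
\eqref{eq:LE4} fails. Then \eqref{eq:LE} has a positive solution on a model
with $\mu(B_r)=O(W(r))$.
\end{theorem}

\begin{proof}
Let $pq=1$ and $\lambda=\sqrt p+\sqrt q$. The hyperbolic space of dimension
$d$ and curvature $-\lambda^2/(d-1)^2$ has
$\mu(B_r)=O(e^{\lambda r})=O(W(r))$. A Busemann function $b$ satisfies
$|\nabla b|=1$ and $\Delta b=\lambda$. For $u=e^{-\sqrt p\,b}$ and
$v=e^{-\sqrt q\,b}$ we get
\[
-\Delta u=u=v^p,\qquad-\Delta v=v=u^q.
\]

Let $pq<1$. The sequence $\phi_k=4^k/\log(e+W(2^k))$ is summable. Take
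$\phi$ from Lemma \ref{lem:envelope} with $\eps=1$. Then $s/\phi(s)$ is
nondecreasing, and $\phi\ge\phi_k/2$ on $[2^k,2^{k+1}]$. Hence
\[
\Phi(r):=\frac18\int_1^r\frac{s\,ds}{\phi(s)}\le\frac{r^2}{8\phi(r)}
\le\log(e+W(r)).
\]
The model with $m=\Phi'e^\Phi$ for $r\ge1$ has
$\mu(B_r)\lesssim e^{\Phi(r)}\lesssim W(r)$. Moreover,
\[
\int_1^\infty\frac{\mu(B_r)}{m(r)}\,dr\lesssim
\int_1^\infty\phi(r)\frac{dr}r<\infty.
\]
Thus $w=\cG1$ is positive and bounded, and $-\Delta w=1$. Choose
$\beta_1,\beta_2>0$ with $\beta_1>p\beta_2$ and $\beta_2>q\beta_1$. Then
$u=\ell^{\beta_1}w$ and $v=\ell^{\beta_2}w$ solve \eqref{eq:LE} for large
$\ell$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brooks}
R. Brooks,
\emph{A relation between growth and the spectrum of the Laplacian},
Math. Z. \textbf{178} (1981), 501--508.

\bibitem{Cheng}
H. Cheng,
\emph{Volume criteria for nonexistence of positive fractional Lane--Emden
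supersolutions}, preprint, arXiv:2611.39714, 2026.

\bibitem{DM}
A. T. Duong and N. C. Minh,
\emph{Liouville-type theorems for a system of elliptic inequalities on
weighted graphs}, Z. Anal. Anwend. \textbf{44} (2025), 307--321.

\bibitem{GT}
D. Gilbarg and N. S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed.,
Springer, Berlin, 1983.

\bibitem{GoT}
A. J. Goldman and A. W. Tucker,
\emph{Theory of linear programming}, in: Linear Inequalities and Related
Systems, Ann. of Math. Studies 38, Princeton University Press, 1956, 53--97.

\bibitem{GW}
R. E. Greene and H. Wu,
\emph{$C^\infty$ approximations of convex, subharmonic, and
plurisubharmonic functions},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 47--84.

\bibitem{Gri99}
A. Grigor'yan,
\emph{Analytic and geometric background of recurrence and non-explosion of
the Brownian motion on Riemannian manifolds},
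Bull. Amer. Math. Soc. \textbf{36} (1999), 135--249.

\bibitem{GS14}
A. Grigor'yan and Y. Sun,
\emph{On nonnegative solutions of the inequality $\Delta u+u^\sigma\le0$ on
Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{67} (2014), 1336--1352.

\bibitem{GSV20}
A. Grigor'yan, Y. Sun, and I. E. Verbitsky,
\emph{Superlinear elliptic inequalities on manifolds},
J. Funct. Anal. \textbf{278} (2020), Paper No.~108444.

\bibitem{GHHS-scalar}
Q. Gu, L. Hao, X. Huang, and Y. Sun,
\emph{Flow decomposition, Green testing, and Lane--Emden inequalities on
weighted graphs}, preprint, arXiv:2604.24932, 2026.

\bibitem{GHHS-p}
Q. Gu, L. Hao, X. Huang, and Y. Sun,
\emph{A volume-growth criterion for the $p$-Laplace inequality on weighted
graphs}, preprint, arXiv:2605.10446, 2026.

\bibitem{GHHS-system}
Q. Gu, L. Hao, X. Huang, and Y. Sun,
\emph{A sharp integral criterion for the Lane--Emden system of inequalities
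on weighted graphs}, preprint, arXiv:2608.01191, 2026.

\bibitem{GHS23}
Q. Gu, X. Huang, and Y. Sun,
\emph{Semi-linear elliptic inequalities on weighted graphs},
Calc. Var. Partial Differential Equations \textbf{62} (2023), Paper No.~42.

\bibitem{HN}
H. Hedenmalm and P. J. Nieminen,
\emph{The Gaussian free field and Hadamard's variational formula},
Probab. Theory Related Fields \textbf{159} (2014), 61--73.

\bibitem{LW}
P. Li and J. Wang,
\emph{Complete manifolds with positive spectrum},
J. Differential Geom. \textbf{58} (2001), 501--534.

\bibitem{MO}
A. W. Marshall and I. Olkin,
\emph{Scaling of matrices to achieve specified row and column sums},
Numer. Math. \textbf{12} (1968), 83--90.

\bibitem{MDN}
N. C. Minh, A. T. Duong, and N. H. Nguyen,
\emph{Liouville type theorem for a system of elliptic inequalities on
weighted graphs without $(p_0)$-condition},
Math. Slovaca \textbf{74} (2024), 1255--1266.

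\bibitem{MQD}
N. C. Minh, D. T. Quyet, and A. T. Duong,
\emph{Liouville-type theorems for systems of elliptic inequalities
involving $p$-Laplace operator on weighted graphs},
Commun. Pure Appl. Anal. \textbf{24} (2025), 641--660.

\bibitem{Mitidieri}
E. Mitidieri,
\emph{Nonexistence of positive solutions of semilinear elliptic systems in
$\mathbb R^N$}, Differential Integral Equations \textbf{9} (1996), 465--479.

\bibitem{NW}
C. St. J. A. Nash-Williams,
\emph{Random walk and electric currents in networks},
Proc. Cambridge Philos. Soc. \textbf{55} (1959), 181--194.

\bibitem{QS}
Y. Qin and Y. Sun,
\emph{Integral volume criteria for semilinear and quasilinear Liouville
theorems on complete manifolds}, preprint, arXiv:2610.22803, 2026.

\bibitem{QSX}
Y. Qin, Y. Sun, and J. Xiao,
\emph{Sharp volume tests and entropy thresholds for quasilinear elliptic
inequalities with gradient reactions}, preprint, arXiv:2610.35688, 2026.

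\bibitem{SerrinZou}
J. Serrin and H. Zou,
\emph{Non-existence of positive solutions of Lane--Emden systems},
Differential Integral Equations \textbf{9} (1996), 635--653.

\bibitem{Sinkhorn}
R. Sinkhorn,
\emph{A relationship between arbitrary positive matrices and doubly
stochastic matrices}, Ann. Math. Statist. \textbf{35} (1964), 876--879.

\bibitem{FlowM}
Y. Sun and coauthors,
\emph{Flow decomposition and integral Liouville criteria on complete
weighted Riemannian manifolds}, preprint,
DOI:10.13140/RG.2.2.35802.30401, 2026.

\bibitem{SX}
Y. Sun and F. Xu,
\emph{Liouville's theorems to quasilinear differential inequalities
involving gradient nonlinearity term on manifolds},
preprint, arXiv:2102.02073, 2021.

\bibitem{Talenti}
G. Talenti,
\emph{Elliptic equations and rearrangements},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976), 697--718.

\bibitem{Virag}
B. Vir\'ag,
\emph{Fast graphs for the random walker},
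Probab. Theory Related Fields \textbf{124} (2002), 50--72.

\bibitem{XWS}
F. Xu, L. Wang, and Y. Sun,
\emph{Liouville type theorems for systems of elliptic differential
inequalities on Riemannian manifolds},
J. Math. Anal. Appl. \textbf{466} (2018), 426--446.

\end{thebibliography}
\end{document}
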